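\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\prob}[1]{\textsc{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\cells}[2]{\foreach \x/\y in {#2}{%
  \draw[fill=#1,shift={({1.732*(\x+0.5*\y)},{1.5*\y})}]
  (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;}}
\newcommand{\sides}[1]{\foreach \x/\y/\s in {#1}{%
  \draw[line width=2.4pt,shift={({1.732*(\x+0.5*\y)},{1.5*\y})}]
  ({60*\s-30}:1)--({60*\s+30}:1);}}

\begin{document}

\title{Hamiltonicity in Nearly Thin Polygonal Grid Graphs is Hard on the Square Grid, but Fixed-Parameter Tractable on the Hexagonal Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
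\maketitle

\begin{abstract}
In 2017, Demaine and Rudoy~\cite{DR} proved that Hamiltonicity is NP-complete in polygonal square grid graphs and in thin hexagonal grid graphs, yet polynomial in grid graphs that are both thin and polygonal. We locate the transition between these results in terms of the number $k$ of \emph{flaws}, the vertices at which a grid graph fails to be thin or polygonal.
On the square grid, the problem is trivial for $k\le 1$ and NP-complete for $k=2$, both in polygonal graphs and in thin graphs. On the hexagonal grid, it can be solved in time $2^{O(k)}|V|^{O(1)}$ with no other assumption on the graph. Although the graphs are planar, this dependence on $k$ is optimal under the Exponential Time Hypothesis, even for thin graphs.
\end{abstract}

\section{Introduction}

Hamiltonicity is NP-complete in square grid graphs~\cite{IPS}, even those of maximum degree~3~\cite{PV}, but it is polynomial when the graph has no holes~\cite{UL}. Arkin et al.~\cite{Arkin} classified many more geometric restrictions on the square, triangular, and hexagonal grids. Two of them are being \emph{thin} (every vertex lies on a boundary) and being \emph{polygonal} (roughly, boundaries never touch).

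Demaine and Rudoy~\cite{DR} showed that Hamiltonicity is NP-complete in polygonal square grid graphs and in thin hexagonal grid graphs, and that imposing both restrictions makes it polynomial. Later work carried NP-completeness over to other tessellations~\cite{HL} and strengthened it to ASP-completeness in square grid graphs of maximum degree~3~\cite{ASP}.

The algorithms of~\cite{DR} allow no violation of either restriction, while its reductions use a number of violations that grows with the instance. To our knowledge, the range between these extremes has not been studied. How many violations does it take to make the problem hard?

\paragraph*{Our Results}
We answer this question for the square and hexagonal grids. Call a vertex a \emph{flaw} if it lies on no boundary or on more than one, and let $k$ be the number of flaws. On the square grid, two flaws already make Hamiltonicity NP-complete, and one does not. In particular, the problem is NP-complete in polygonal graphs with exactly two interior vertices.

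On the hexagonal grid, we give a deterministic algorithm that runs in time $2^{O(k)}|V|^{O(1)}$. Thus the polynomial case extends from $k=0$ to $k=O(\log|V|)$. One might expect planarity to reduce the exponent to about $\sqrt{k}$. We show instead that time $2^{o(k)}|V|^{O(1)}$ would contradict the Exponential Time Hypothesis (ETH). The reason is that thin hexagonal grid graphs carry two kinds of signal, which can cross each other without any flaw. Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Number of flaws & Square & Hexagonal\\
\hline\hline
$0$ & Always Hamiltonian & Polynomial\\
\hline
$1$ & \textbf{Never Hamiltonian} & \textbf{Never Hamiltonian}\\
\hline
$2$ & \textbf{NP-complete} (polygonal or thin) & \textbf{Polynomial}\\
\hline
Parameter $k$ & \textbf{Para-NP-complete} & \textbf{\boldmath $2^{\Theta(k)}|V|^{O(1)}$ under ETH}\\
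\hline
Unbounded & NP-complete (polygonal or thin) & NP-complete (polygonal or thin)\\
\hline
\end{tabular}
\caption{Hamiltonicity by number of flaws. Bold entries are proved here, and the others are from~\cite{Arkin,DR}.}
\label{tab}
\end{table}

Section~\ref{sec:terms} fixes terminology and settles the case of one flaw. Section~\ref{sec:alg} gives the hexagonal algorithm, and Section~\ref{sec:eth} gives the matching lower bound. Section~\ref{sec:square} treats the square grid. Section~\ref{sec:end} lists what remains open.

\section{Grid Graph Terminology}
\label{sec:terms}

We begin with the notions of~\cite{Arkin,DR}.

\begin{definition}
A square or hexagonal \defn{grid graph} $G=(V,E)$ is a finite induced subgraph of the graph of the regular square or hexagonal tiling. The tiles are called \defn{cells}. A face of $G$ that is a single cell is a \defn{pixel}, and the walks around the other faces are the \defn{boundaries}. The graph is \defn{thin} if each vertex lies on a boundary. It is \defn{polygonal} if each vertex and edge lies on a pixel and no deletion of a vertex merges two boundaries.
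\end{definition}

We consider only connected graphs of minimum degree at least~2, as no others are Hamiltonian.

\begin{definition}
An angle between consecutive edges at a vertex is \defn{exposed} if its face is not a pixel. A vertex is \defn{interior} if it has no exposed angle, and is a \defn{pinch} if it has at least two. A \defn{flaw} is an interior vertex or a pinch.
\end{definition}

A graph is thin exactly when it has no interior vertex. A graph without pinches is polygonal, since an edge on no pixel has a pinch at each end. The converse holds for 2-connected graphs, in which different angles at a vertex lie in different faces. Hamiltonian graphs are 2-connected, so the thin polygonal case is the case $k=0$. The next case is also easy.

\begin{lemma}
\label{lem:one}
No square or hexagonal grid graph with exactly one flaw is Hamiltonian.
\end{lemma}

\begin{proof}
Let $s(v)=\pm1$ be a proper 2-coloring, and let $e(v)$ count the exposed angles at $v$. Colors alternate along each boundary, so $\sum_v s(v)e(v)=0$. Hence $\sum_v s(v)=\sum_v s(v)(1-e(v))$, and the last sum has exactly one nonzero term. The color classes therefore have different sizes.
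\end{proof}

\section{Hexagonal Grid Graph Hamiltonicity is Easy with Few Flaws}
\label{sec:alg}

\begin{theorem}
\label{thm:alg}
Hamiltonicity of a hexagonal grid graph with $k$ flaws can be decided in time $2^{O(k)}|V|^{O(1)}$.
\end{theorem}

As in the flawless case~\cite{DR}, the polynomial part of the algorithm solves the following problem.

\begin{problem}
In \prob{Tree-Residue Vertex-Breaking}, the input is a multigraph with some vertices marked breakable. To \emph{break} a vertex is to replace it with one new leaf on each incident edge. The question is whether breaking some of the breakable vertices leaves a tree.
\end{problem}

\begin{theorem}[\cite{TRVB}, using \cite{Lovasz}]
\label{thm:trvb}
\prob{Tree-Residue Vertex-Breaking} is solvable in polynomial time when every breakable vertex has degree at most $3$. The other vertices may have any degree.
\end{theorem}

We first show that what a cycle cover does near the flaws determines it up to flips of single pixels. We then search over those flips with Theorem~\ref{thm:trvb}.

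\subsection{Local Structure}

In this section and the next, a \defn{matching} is a set of edges that covers each degree-3 vertex once and no degree-2 vertex. The complements of the matchings are exactly the cycle covers of $G$. (They are the perfect matchings of the \emph{branching graph}; see~\cite{HZ}.)

An edge is a \defn{rung} if it lies on two pixels, and a \defn{rim} if it lies on one. A degree-3 vertex that is not a flaw lies on two pixels and meets one rung and two rims. A pixel is \defn{clean} if it contains no flaw. The rungs of a clean pixel are thus pairwise disjoint, and their ends are its degree-3 vertices.

Given a matching $M$, the rung between pixels $P$ and $Q$ is \defn{odd} if it is not in $M$, one of its ends is matched along $P$, and the other is matched along $Q$.

\begin{lemma}
\label{lem:types}
For any matching $M$, each clean pixel $P$ has one of three types:
\begin{enumerate}
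\item[(a)] no rim of $P$ is in $M$, and no rung of $P$ is odd;
\item[(b)] $P$ has three rungs, none odd, and its three rims are in $M$;
\item[(c)] exactly one rim of $P$ is in $M$, and the odd rungs of $P$ are the two that meet this rim.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the vertices of $P$ cyclically $v_1,\dots,v_6$, and let $v_i'$ be the lattice neighbor of $v_i$ outside $P$. A rim in $M$ joins the ends of two different rungs. So if $M$ contains two or more rims of $P$, then $P$ has three rungs, say $v_1v_2$, $v_3v_4$, and $v_5v_6$.

Suppose that $M$ contains $v_2v_3$ and $v_4v_5$ but not $v_6v_1$. Then it contains $v_1v_1'$ and $v_6v_6'$, so $v_1'$ and $v_6'$ have degree~3. All six vertices of the cell across $v_6v_1$ are then in $G$. This makes $v_6v_1$ a rung, a contradiction.

So $M$ contains zero, three, or one of the rims. The first two cases give (a) and (b). If $v_2v_3$ is the only one, then $v_1v_1'$ and $v_4v_4'$ are in $M$, which gives (c).
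\end{proof}

Let $X$ consist of the flaws and the vertices of the pixels that are not clean. The three cells around a vertex have 13 vertices in total, so $|X|\le13k$. Two matchings \defn{agree} at a vertex if they have the same edges there.

Demaine and Rudoy~\cite{DR} exclude type (c) from flawless graphs by showing that it would propagate forever. With flaws present, the same propagation yields a uniqueness statement.

\begin{lemma}
\label{lem:odd}
If matchings $M$ and $M'$ agree on $X$, then they have the same odd rungs and agree at the ends of those rungs.
\end{lemma}

\begin{proof}
Let $\rho_0$ be odd for $M$, and let $P_1$ be one of its pixels. Whenever $P_i$ is clean, it has type (c). Let $e_i$ be its rim in $M$, let $\rho_i$ be its odd rung other than $\rho_{i-1}$, and let $P_{i+1}$ be the pixel across $\rho_i$.

If $P_{i+1}$ is clean too, then the half-turn about the midpoint of $\rho_i$ maps $P_i$ to $P_{i+1}$ and $e_i$ to $e_{i+1}$. It therefore maps $\rho_{i-1}$ to $\rho_{i+1}$. So the midpoints of the rungs advance along a line in equal steps, and we must reach a pixel $P_{m+1}$ that is not clean. The ends of $\rho_m$ lie in $X$, so $M'$ agrees with $M$ there.

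Suppose $M'$ agrees with $M$ at the ends of $\rho_i$, where $i\ge1$. Then $P_i$ has type (c) for $M'$ with the same rim $e_i$, so the two matchings agree at the ends of $\rho_{i-1}$. By induction they agree at the ends of $\rho_0$. Exchanging $M$ and $M'$ completes the proof.
\end{proof}

To \defn{flip} a clean pixel whose three rungs or three rims are in a matching is to exchange the rungs and the rims. Pixels of type (b) are pairwise disjoint. Flipping all of them turns $M$ into a matching that we call the \defn{core} of $M$.

\begin{lemma}
\label{lem:core}
Matchings that agree on $X$ have the same core.
\end{lemma}

\begin{proof}
Let $Y$ consist of $X$ and the ends of the odd rungs. By Lemma~\ref{lem:odd}, the matchings have the same set $Y$ and agree on it. Consider a degree-3 vertex $v$.

If $v\notin Y$, then both pixels at $v$ are clean. So $v$ is matched by its rung or by a rim of a type (b) pixel, and in the core it is matched by its rung.

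If $v\in Y$, then $v$ has the same edge $e$ in both matchings. The core replaces $e$ with the rung at $v$ exactly when $e$ is a rim of a clean pixel with no odd rung. This condition is the same for both matchings.
\end{proof}

\subsection{Algorithm}

We may assume that $G$ is 2-connected. Given a core $M_0$, call a clean pixel \defn{free} if it has three rungs in $M_0$. Flipping any set of pairwise disjoint free pixels gives a matching, and every matching with core $M_0$ arises in this way.

\begin{lemma}
\label{lem:flips}
One can decide in polynomial time whether flipping some set of pairwise disjoint free pixels in $M_0$ gives the complement of a Hamiltonian cycle.
\end{lemma}

\begin{proof}
For a matching $M$, shade the faces enclosed by an odd number of cycles of $G-M$. The two faces at an edge have the same shade exactly when the edge is in $M$. Let $T(M)$ be the multigraph on the shaded faces with one edge for each edge of $M$ between them. The shaded region consists of disks glued along disjoint edges in the pattern $T(M)$, and its boundary is $G-M$. Hence $G-M$ is a single cycle if and only if $T(M)$ is a tree. A flip changes the shade of only the flipped pixel.

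Now use the shading of $M_0$. Start with $T(M_0)$, and add each unshaded free pixel as a vertex joined to the shaded faces across its three rims. Mark the free pixels breakable; each has degree~3. Given a set $F$ of free pixels, break the shaded ones in $F$ and the unshaded ones outside $F$.

If the pixels of $F$ are pairwise disjoint, let $M$ be the result of flipping them. The broken multigraph is $T(M)$ with pendant edges added, so it is a tree exactly when $T(M)$ is.

Otherwise two pixels of $F$ share a rung $uv$, and so have the same shade. If they are shaded, both are broken, and the edge between them is cut off from the rest. If they are unshaded, both are unbroken and are joined to the non-pixel faces at $u$ and at $v$, which creates a cycle. In neither case do we get a tree. The lemma now follows from Theorem~\ref{thm:trvb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
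Try each of the at most $3^{13k}$ ways to select an edge at every degree-3 vertex of $X$. Use a bipartite matching algorithm to extend the selection to a matching, if possible, and apply Lemma~\ref{lem:flips} to its core. If $G$ has a Hamiltonian cycle, then by Lemma~\ref{lem:core} the core of its complement is among those tested.
\end{proof}

\section{Hexagonal Thin Grid Graph Hamiltonicity Needs Exponential Time in the Number of Flaws}
\label{sec:eth}

\begin{theorem}
\label{thm:eth}
Unless ETH fails, Hamiltonicity of thin hexagonal grid graphs with $k$ flaws cannot be decided in time $2^{o(k)}|V|^{O(1)}$.
\end{theorem}

We reduce from the following problem.

\begin{problem}
In \prob{1-in-3SAT}, the input is a list of $m$ clauses over $n$ variables, each with three literals on distinct variables. The question is whether some assignment makes exactly one literal true in each clause.
\end{problem}

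Under ETH, \prob{3SAT} has no $2^{o(n+m)}$-time algorithm~\cite{IPZ}. The same follows for \prob{1-in-3SAT} by the standard replacement of each clause $a\vee b\vee c$ with $\{\bar a,u,v\}$, $\{b,v,w\}$, and $\{\bar c,w,z\}$, where $u,v,w,z$ are new variables. It therefore suffices to give a polynomial-time reduction to thin graphs with $O(n+m)$ flaws.

The graph is assembled from narrow strips of pixels. A \defn{wire} is a strip that can be routed freely. A \defn{track} is a closed strip in the shape of a large, nearly equilateral triangle. One side of a track, its \defn{row}, is interrupted by \defn{gaps}, whose number must be divisible by~3. A \defn{junction} joins three wires, or attaches a wire to either side of a track. We construct these parts in Section~\ref{sec:gadgets} and prove there that they behave as follows.

\begin{lemma}
\label{lem:parts}
A graph assembled from these parts is thin, with six flaws per track, two flaws per gap, and no others. Declare each track \defn{even} or \defn{odd}, and declare some of the junctions not on odd tracks \defn{broken}. Every such choice gives a cycle cover of the following form, and every Hamiltonian cycle arises from such a choice.
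\begin{enumerate}
\item A wire or even track carries two strands, one along each side. They follow the outline of the strips at an unbroken junction. They are joined to each other where the strip reaches a dead end, a gap, or a broken junction.
\item An odd track carries one strand, which passes through the gaps. At each junction it leaves along the near side of the attached wire and resumes from the far side.
\end{enumerate}
\end{lemma}

\subsection{Reduction}

A \defn{crossing} lets a wire pass a row. Place three junctions $a,b,c$ on the row, in this order, with the wires of $a$ and $c$ on one side and the wire of $b$ on the other. Let the wires of $a$ and $c$ meet at a junction $d$. The third wire of $d$ and the wire of $b$ are the \emph{vertical arms}. The parts of the row before $a$ and after $c$ are the \emph{horizontal arms}. An arm with two strands is \defn{detached} if they are joined to each other within the crossing, and \defn{attached} otherwise.

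\begin{lemma}
\label{lem:cross}
In a Hamiltonian cycle, a crossing on an even track has at most three attached arms, and a crossing on an odd track has exactly one attached vertical arm. On either kind of track, we can detach either vertical arm so that the rest of the crossing acts as one unbroken junction.
\end{lemma}

\begin{proof}
On an even track, one of $a,b,c,d$ must be broken, or else the boundary of the face they surround is a separate cycle. The arm at a broken junction is detached. Breaking only $b$ or only $d$ gives the two required states.

On an odd track, the only choice is at $d$. If $d$ is broken, its arm is detached, the wires of $a$ and $c$ are dead ends, and the arm at $b$ is attached. If $d$ is unbroken, the strand arriving at $a$ runs along the outer side of its wire into the arm at $d$. Likewise, the strand leaving $c$ comes from that arm. The inner sides of the two wires, together with the track between $a$ and $c$, join the two strands of the arm at $b$ to each other.
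\end{proof}

Given a \prob{1-in-3SAT} instance, first repeat every clause three times. Draw $2n$ nested tracks with parallel rows, numbered $1,\dots,2n$ from the inside. Tracks $2i-1$ and $2i$ are \emph{partners}, and represent the literals $x_i$ and $\bar x_i$. Add two wires parallel to the rows, called \emph{anchors}: row $0$ inside all the tracks, and row $2n+1$ outside them.

A \defn{column} consists of $2n+1$ wires, its \emph{segments}, leading from a junction on one anchor to a junction on the other through a crossing on each track. For a set $T$ of literals, a \defn{stage} $(T,s)$ consists of one gap on each track in $T$, followed by $s$ columns. Place the following along the rows, from left to right:
\begin{enumerate}
\item one gap on every track, with two wires (\emph{ties}) between each pair of partners, one just before their gaps and one just after;
\item $n+1$ columns;
\item for each clause $T$, the stages $(T,1),(\bar T,2),(\bar T,2),(T,1)$, where $\bar T$ is the set of negations of the literals of $T$;
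\item the stage $(\text{all literals},n)$;
\item one final gap on every track.
\end{enumerate}
A track has three gaps plus two for each clause containing its variable, so its number of gaps is divisible by~3. The graph has $O(n+m)$ flaws, since its crossings have none.

To analyze a cycle cover from Lemma~\ref{lem:parts}, form a multigraph $\Gamma$. Its vertices are the anchors, the ties, the segments, the odd tracks, the crossings on even tracks, and the \emph{stretches} into which crossings and gaps divide the even tracks. It has one edge for each end of a tie, one for each end of a column, and one for each attached arm. The strands pass from one of these parts to another only along edges of $\Gamma$. Hence $\Gamma$ is connected if the cover is a Hamiltonian cycle.

\begin{lemma}
\label{lem:count}
Consider a Hamiltonian cycle, and any stage together with all the stages to its right. If these stages contain $S$ columns and $g$ gaps on even tracks, then $g\le S$.
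\end{lemma}

\begin{proof}
Let $r$ be the number of even tracks. Let $U$ consist of the following vertices of $\Gamma$:
\begin{itemize}
\item the $S(2n+1)$ segments of these columns;
\item their $Sr$ crossings on even tracks;
\item the $Sr+g$ stretches whose left end is one of these crossings or gaps.
\end{itemize}
Because of the final gaps, every edge incident to $U$ lies on one of the $S$ columns. A column has two edges at the anchors and, by Lemma~\ref{lem:cross}, at most $(2n-r)+3r$ edges at crossings. As $\Gamma$ is connected and has vertices outside $U$, at least $|U|$ edges are incident to $U$. Thus
\[
S(2n+1)+2Sr+g\le S(2n+2+2r),
\]
which gives $g\le S$.
\end{proof}

\begin{lemma}
\label{lem:correct}
The graph is Hamiltonian if and only if the \prob{1-in-3SAT} instance has a solution.
\end{lemma}

\begin{proof}
Suppose the graph has a Hamiltonian cycle. If two partners were both odd, the facing sides of their ties and the two strands between the ties would form a separate cycle. So each pair contains an even track. Lemma~\ref{lem:count}, applied to the last stage, allows at most $n$ even tracks. Hence each pair contains exactly one, and $g=S$ for the last stage. Make the literals of the even tracks true.

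Process the clauses from right to left, maintaining $g=S$ for the stages already processed. Suppose the next clause has $e$ true literals. From right to left, its four stages change $S-g$ by
\[
1-e,\qquad e-1,\qquad e-1,\qquad 1-e.
\]
By Lemma~\ref{lem:count}, all partial sums are nonnegative. The first gives $e\le1$ and the third gives $e\ge1$. So $e=1$, and $g=S$ holds again.

Conversely, given a solution, make the tracks of the true literals even and the others odd. Break no junctions outside the crossings. For any column and any $j\in\{0,\dots,2n\}$, Lemma~\ref{lem:cross} lets us detach the inward arm at its crossings in rows at most $j$, and the outward arm at the rest. The segment between rows $j$ and $j+1$ is then attached at both ends, and every other segment is a leaf of $\Gamma$. Each column thus provides one connection between two consecutive rows of our choice.

Without these connections, $\Gamma$ is a forest with the following components:
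\begin{itemize}
\item one for each anchor;
\item one for each pair of partners, containing the odd track, the ties, and the two parts of the even track that they touch;
\item one for the part of an even track that follows each gap in a stage.
\end{itemize}
Use the first $n+1$ columns, with $j=0,2,\dots,2n$, to join the components of the first two kinds into a path. In each stage $(T,s)$, exactly $s$ tracks of $T$ are even. Use its $s$ columns to join the parts following their gaps to their odd partners. Now $\Gamma$ is a tree. Each vertex of $\Gamma$ by itself carries one closed curve, and each edge splices two curves together, so the cover is a single cycle.
\end{proof}

\subsection{Wire, Track, and Gap Gadgets}
\label{sec:gadgets}

Give the cells integer coordinates so that the offsets to their neighbors, in counterclockwise order, are
\[
d_0=(1,0),\quad d_1=(0,1),\quad d_2=(-1,1),\quad d_3=-d_0,\quad d_4=-d_1,\quad d_5=-d_2.
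\]
We choose a set of cells and take the graph induced by their vertices.

\paragraph*{Wires and junctions.}
A wire is a path of cells made of long straight runs separated by $60^\circ$ bends. A junction is a cell with three pairwise nonadjacent chosen neighbors, and wires leave it in a straight line. Every rung of a wire, including those at its ends, therefore lies on a \emph{straight} cell, whose only rungs are two opposite sides.

\paragraph*{Zigzags and gaps.}
Each side of a track is a rotated copy of a \emph{zigzag}, a path of cells whose steps alternate $d_1,d_0,d_1,d_0,\dots$. The \emph{inner rim} of a zigzag cell is the edge between its two rungs. A wire can be attached at the opposite edge, and these edges alternate between the two sides of the zigzag. To make a gap, replace one step $d_0$ with $d_0+d_5$:
\[
\dots,(-1,-1),\,(0,-1),\,(0,0),\ \ (2,-1),\,(2,0),\,(3,0),\dots
\]
The cells $(0,0)$ and $(2,-1)$ are joined by one \emph{gap edge}, which lies on no pixel.

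\paragraph*{Corners.}
A corner begins like a gap but continues with steps $d_5,d_4,d_5,\dots$, turning the zigzag by $120^\circ$:
\[
\dots,(-1,-1),\,(0,-1),\,(0,0),\ \ (2,-1),\,(3,-2),\,(3,-3),\,(4,-4),\dots
\]
A \emph{bypass} wire $(2,0),(2,1),\dots$ leaves the \emph{corner cell} $(2,-1)$. It runs outside the triangle to a junction on the incoming zigzag, a constant distance before the gap edge. See Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42,baseline=0pt]
\cells{gray!25}{-1/-1,0/-1,0/0,2/-1,2/0,3/0}
\draw (0.866,-0.5)--(1.732,-1);
\sides{-1/-1/5,0/-1/2,0/0/5,2/-1/2,2/0/5,3/0/2}
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=0.42,baseline=0pt]
\cells{gray!25}{-1/-1,0/-1,0/0,2/-1,3/-2,3/-3,4/-4}
\cells{white}{2/0,2/1}
\draw (0.866,-0.5)--(1.732,-1);
\sides{-1/-1/5,0/-1/2,0/0/5,2/-1/2,2/-1/0,3/-2/3,3/-3/0,4/-4/3}
\end{tikzpicture}
\caption{A gap (left) and a corner with the start of its bypass (right). The bold edges are in the matching, and hence \emph{not} in the cycle, when the track is odd.}
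\label{fig}
\end{figure}

\paragraph*{Layout.}
Suppose a row has $3h$ gaps. Give the three sides of its track $N$, $N-h$, and $N+h$ pairs of steps, starting with the row. The extra offsets at the three corners are $d_5$, $d_3$, and $d_1$, which cancel. The track closes up because
\[
N(d_0+d_1)+3h\,d_5+(N-h)(d_4+d_5)+(N+h)(d_2+d_3)=0.
\]
It stays within distance $O(h+1)=O(m+1)$ of an equilateral triangle. Space consecutive tracks, and consecutive features along the rows, by a large constant times $n+m$. This leaves room to route each wire between its prescribed end cells, because any two consecutive directions generate the whole lattice. The graph has polynomial size and can be built in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
In the configurations above, no three chosen cells are mutually adjacent, and each unchosen cell has two consecutive unchosen neighbors. So the pixels are the chosen cells, and the graph is thin. An edge on no pixel must join two chosen cells at an offset $d_j+d_{j+1}$ that have no common chosen neighbor. Only the gap edges do this. The flaws are their ends, which gives the stated count.

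Fix a matching $M$. Straight cells have type (a), so no rung of a wire is odd. Call the rung or gap edge between consecutive cells of a track a \emph{joint}, and call a gap edge odd if it is not in $M$. We claim that the two joints of a track cell are both odd or both not odd. For a clean cell this follows from Lemma~\ref{lem:types}. There are two other kinds of cell.

A non-corner cell at a gap edge has three consecutive degree-3 vertices $w,u,v$, where $w$ is on the gap edge and $uv$ is a rung. If the gap edge is in $M$, then no rim of the cell is, so $uv$ is not odd. Otherwise $wu\in M$ and $v$ is matched in the neighboring cell, so $uv$ is odd.

A corner cell has five consecutive degree-3 vertices $w,s,t,u,v$, where $st$ is the rung of the bypass and $uv$ is that of the track. Neither $s$ nor $t$ can be matched by a rim of the adjoining straight cell. If the gap edge is in $M$, then $st\in M$ and $uv$ is not odd. Otherwise $ws,tu\in M$ and $uv$ is odd.

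So either all joints of a track are odd or none are, and we call the track odd or even accordingly.

On an odd track, $M$ is determined as in Figure~\ref{fig}. It also contains the rung of each wire attached at a junction. The complement is one strand, with a detour along each such wire. Each bypass is closed off at the corner cell, so it only lengthens this strand.

Away from the odd tracks, all clean cells have type (a) or (b), and we call the junctions of type (b) broken. There $M$ consists of the gap edges, the rims of the broken junctions, and the rungs not on broken junctions. Its complement is the outline described in the lemma. In a Hamiltonian cycle the junction of a bypass is not broken, since that would isolate the zigzag between it and the gap edge. The bypass thus carries both strands of an even track around the corner.

Conversely, no two junctions are adjacent, so these rules define a matching for every choice allowed in the lemma.
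\end{proof}

Together with Lemma~\ref{lem:correct}, this proves Theorem~\ref{thm:eth}.

\section{Square Grid Graph Hamiltonicity is NP-complete with Two Flaws}
\label{sec:square}

Square grid graphs with no flaw are always Hamiltonian~\cite{DR}, and those with one flaw never are, by Lemma~\ref{lem:one}. The number two in the following theorem is therefore optimal.

\begin{theorem}
\label{thm:square}
Hamiltonicity is NP-complete in polygonal square grid graphs with exactly two interior vertices, and in thin square grid graphs with exactly two pinches.
\end{theorem}

Both problems are clearly in NP. We reduce from the following problem, which de Berg and Khosravi~\cite{BK} proved NP-hard.

\begin{problem}
In \prob{Planar Monotone Rectilinear 3SAT}, the input is a formula with a crossing-free drawing. Variables are disjoint segments of the $x$-axis. Clauses are horizontal segments, each joined to its at most three variables by vertical \emph{legs}. Clauses above the axis have only positive literals, and those below have only negative literals. The question is whether the formula is satisfiable.
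\end{problem}

The variable and clause gadgets follow those of Demaine and Rudoy~\cite{DR}, and the strips go back to Itai, Papadimitriou, and Szwarcfiter~\cite{IPS}. The reduction in~\cite{DR} places enforcer gadgets beside every variable to control how the cycle zigzags through it. We show that a coloring invariant lets two vertices exert this control over the whole graph.

\subsection{Simple Gadgets}

\paragraph*{Wires.}
Let $H$ be a connected subgraph of the square lattice with maximum degree~3, not necessarily induced. We call its vertices \emph{nodes}. To \defn{thicken} $H$, replace each node $(i,j)$ with the \emph{block} $\{3i,3i+1\}\times\{3j,3j+1\}$. Replace each edge with a \emph{spacer}, consisting of the two lattice points between its blocks. In the induced graph, a spacer is joined to each of its blocks by two edges, called \emph{links}. No point has both coordinates congruent to $2$ modulo $3$. Each vertex therefore has exactly one exposed angle, and there are no flaws.

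Color a vertex black if its coordinate sum is even, and white otherwise. Blocks and spacers have equally many vertices of each color. So a Hamiltonian cycle uses equally many links at the black and at the white vertices of each.

At a spacer, the cycle thus uses either one link to each block or an even number of links to each. Call the edge of $H$ \defn{odd} or \defn{even} accordingly. An even edge contributes equally to both colors at a block. Hence a node has zero or two odd edges, and in the latter case their links meet the block in opposite colors. The two links of an odd edge also meet their blocks in opposite colors. This gives the invariant:
\begin{equation}
\text{along a directed path of odd edges, all blocks are entered at the same color.}
\label{eq:color}
\end{equation}

\begin{lemma}
\label{lem:block}
Suppose a directed path of odd edges passes straight through a node that has a third edge $f$. If it enters the block at the vertex on the side of $f$, then the cycle uses no link between this block and the spacer of $f$.
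\end{lemma}

\begin{proof}
Say the path runs east, $f$ points north, and the entry vertex $u$ is the northwest one. The southwest vertex uses no link, so it uses its edge to $u$. Then $u$ cannot use its north link. As $f$ is even, neither north link is used.
\end{proof}

\paragraph*{Corner gadgets.}
Consider a node whose only edges point east and north, to nodes where $H$ continues straight. Translate its block to $\{0,1\}^2$. The block and its two spacers form the set $\{0,1,2\}^2\setminus\{(2,2)\}$, with outgoing links at $(2,0)$, $(2,1)$, $(0,2)$, and $(1,2)$. We modify this set in one of two ways.

A \defn{filled corner} adds $(2,2)$. Its only flaw is the interior vertex $(1,1)$. The color of $(2,0)$ has a majority of one, so a Hamiltonian cycle uses two more outgoing links at that color than at the other. It therefore uses exactly the links at $(2,0)$ and $(0,2)$. The corner is covered by the path
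\[
(2,0),(1,0),(0,0),(0,1),(1,1),(2,1),(2,2),(1,2),(0,2).
\]

A \defn{clipped corner} deletes $(0,0)$. Its only flaw is the pinch $(1,1)$. Now the other color has a majority of one, so the cycle uses exactly the links at $(2,1)$ and $(1,2)$. The corner is covered by the path
\[
(2,1),(2,0),(1,0),(1,1),(0,1),(0,2),(1,2).
\]

In either case, both edges at the node count as odd, and the two used links reach the neighboring blocks at the same, known color.

\subsection{Variable and Clause Gadgets}

We may take the coordinates of the drawing to be polynomially bounded multiples of~10, with legs meeting the variable segments at interior points. We turn the drawing into a graph $H$.

Replace each variable segment $[l,r]\times\{0\}$ with the boundary of the rectangle $[l,r]\times[-2,1]$. It consists of an upper and a lower \defn{arm} from $(l,0)$ to $(r,0)$. Keep each clause segment, and shorten its legs so that each ends at a \emph{foot} on an arm. Give each leg two \defn{stubs}, which are pendant edges pointing east from its nodes with $|y|=4$ and $|y|=5$. The stubs play the role of the two-enforcer of~\cite{DR}.

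\begin{lemma}
\label{lem:legs}
In a Hamiltonian cycle, all edges of the legs are even.
\end{lemma}

\begin{proof}
A stub ends at a leaf, so it is even. Hence the edges of a leg are all odd or all even. Suppose they are odd. By~\eqref{eq:color}, the blocks at the two stubs are entered at the same color. They differ by the translation $(0,3)$, which exchanges the colors, so one of them is entered on its east side. By Lemma~\ref{lem:block}, its stub is cut off from the rest of the cycle, a contradiction.
\end{proof}

\subsection{Overall Reduction}

Join consecutive rectangles along the $x$-axis. Join the last rectangle to the first by a path that runs east, south, west, north, and east, well clear of the rest of the drawing. Let its lower left and lower right corners be $p=(a,b)$ and $q=(a',b)$, with $a$ and $a'$ even. This completes $H$.

Thicken $H$, and put a corner gadget at $p$ and its mirror image at $q$. For the polygonal case, use filled corners and take $b$ odd. For the thin case, use clipped corners and take $b$ even. The resulting graph $G$ has exactly two flaws, of the required kind. In both cases the forced links from $p$ reach the neighboring blocks at black vertices, and those from $q$ reach them at white vertices.

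\begin{proof}[Proof of Theorem~\ref{thm:square}]
The construction takes polynomial time, so it remains to check that it preserves the answer.

Suppose $G$ has a Hamiltonian cycle. The edges at $p$ and $q$ are odd, and the legs are even by Lemma~\ref{lem:legs}. So $H$ has a cycle of odd edges through $p$ and $q$ that uses one arm of each variable, and the other arms are even. Make a variable true if its upper arm is even.

Direct this cycle clockwise. By~\eqref{eq:color}, every block on the way from $p$ to $q$ is entered at a black vertex. A foot on an upper arm is a node $(i,1)$ with $i$ even, so its northwest vertex $(3i,4)$ is black. A foot on a lower arm is a node $(i,-2)$ with $i$ even, so its southwest vertex $(3i,-6)$ is black. In both cases this vertex is on the side of the leg. By Lemma~\ref{lem:block}, the Hamiltonian cycle cannot enter a leg from an odd arm. Each clause therefore has a foot on an even arm, and so is satisfied.

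Conversely, take a satisfying assignment. Let $Z$ be the clockwise cycle of $H$ through $p$ and $q$ that uses the lower arms of the true variables and the upper arms of the false ones. From any vertex of a block, we can cover the block by a path that ends at the vertex of the opposite color on any prescribed side. So $G$ has a cycle covering exactly the vertices that come from $Z$. It enters blocks at black vertices from $p$ to $q$, and at white vertices from $q$ to $p$, in agreement with both corner gadgets.

Within a block, this cycle omits only the edge between its entry and exit vertices. At the node $(l,0)$ of a variable, the unused arm is opposite the exit side. So the cycle contains the block edge facing that arm.

Whenever the cycle contains the block edge facing an unvisited spacer, replace this edge with a detour through the spacer. If the block beyond is unvisited, extend the detour around it. The cycle then contains the other three edges of the new block, so the process can continue from there. It absorbs every unused arm. Each clause has a foot on an unused arm, so the process also absorbs every clause with its legs and stubs. The result is a Hamiltonian cycle of $G$.
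\end{proof}

The same construction shows that the easy case of~\cite{DR} does not extend from cycles to paths with given ends.

\begin{corollary}
It is NP-complete to decide whether a thin polygonal square grid graph has a Hamiltonian path between two given vertices.
\end{corollary}

\begin{proof}
With clipped corners, the two pinches separate $G$ into two parts. Each part, taken with both pinches, is a grid graph without flaws. The graph $G$ is Hamiltonian exactly when both parts have a Hamiltonian path between the pinches, and the bottom part always has one.
\end{proof}

\section{Conclusion and Further Work}
\label{sec:end}

We have determined how far the tractability of thin polygonal grid graphs extends on the square and hexagonal grids. On the square grid it ends at two flaws. On the hexagonal grid the cost of $k$ flaws is a factor of $2^{\Theta(k)}$, assuming ETH. The difference comes from the strips that the cycle traverses only once. On the square grid they can turn and choose between routes, while on the hexagonal grid they must run straight from one flaw to another.

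Three questions remain open. First, our hexagonal lower bound uses pinches, and we do not know whether it holds for polygonal graphs. Second, we have not treated the triangular grid. There polygonal graphs are easy~\cite{Arkin}, so the natural parameter is the number of pinches. Third, we do not settle the conjecture of Arkin et al.~\cite{Arkin} that Hamiltonicity is polynomial in hexagonal grid graphs without holes, since such graphs can have linearly many interior vertices.

\begin{thebibliography}{99}

\bibitem{Arkin}
E.~M. Arkin, S.~P. Fekete, K.~Islam, H.~Meijer, J.~S.~B. Mitchell, Y.~N\'u\~nez-Rodr\'{\i}guez, V.~Polishchuk, D.~Rappaport, and H.~Xiao.
Not being (super)thin or solid is hard: A study of grid Hamiltonicity.
\emph{Computational Geometry}, 42(6--7):582--605, 2009.

\bibitem{BK}
M.~de Berg and A.~Khosravi.
Optimal binary space partitions in the plane.
In \emph{Proceedings of COCOON}, LNCS 6196, pages 216--225, 2010.

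\bibitem{DR}
E.~D. Demaine and M.~Rudoy.
Hamiltonicity is hard in thin or polygonal grid graphs, but easy in thin polygonal grid graphs.
arXiv:1706.10046, 2017.

\bibitem{TRVB}
E.~D. Demaine and M.~Rudoy.
Tree-residue vertex-breaking: a new tool for proving hardness.
arXiv:1706.07900, 2017.

\bibitem{HZ}
P.~Hansen and M.~Zheng.
Hamiltonian circuits, Hamiltonian paths and branching graphs of benzenoid systems.
Technical Report G-93-04, GERAD, 1993.

\bibitem{HL}
K.~Hou and J.~Lynch.
The computational complexity of finding Hamiltonian cycles in grid graphs of semiregular tessellations.
arXiv:1805.03192, 2018.

\bibitem{IPZ}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4):512--530, 2001.

\bibitem{IPS}
A.~Itai, C.~H. Papadimitriou, and J.~L. Szwarcfiter.
Hamilton paths in grid graphs.
\emph{SIAM Journal on Computing}, 11(4):676--686, 1982.

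\bibitem{Lovasz}
L.~Lov\'asz.
Matroid matching and some applications.
\emph{Journal of Combinatorial Theory, Series B}, 28(2):208--236, 1980.

\bibitem{ASP}
MIT Hardness Group, J.~Brunner, L.~Chung, E.~D. Demaine, J.~Diomidova, D.~Hendrickson, and A.~Tockman.
ASP-completeness of Hamiltonicity in grid graphs, with applications to loop puzzles.
arXiv:2405.08377, 2024.

\bibitem{PV}
C.~H. Papadimitriou and U.~V. Vazirani.
On two geometric problems related to the travelling salesman problem.
\emph{Journal of Algorithms}, 5(2):231--246, 1984.

\bibitem{UL}
C.~Umans and W.~Lenhart.
Hamiltonian cycles in solid grid graphs.
In \emph{Proceedings of FOCS}, pages 496--505, 1997.

\end{thebibliography}

\end{document}
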